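\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}

\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\hfrak{{\mathfrak h}}
\newcommand\Ccal{{\mathcal C}}
\newcommand\Mcal{{\mathcal M}}
\newcommand\Ocal{{\mathcal O}}
\newcommand\Det{\mathit{Det}}
\newcommand\eps{\epsilon}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\pic{\operatorname{Pic}}
\newcommand\PGL{\operatorname{PGL}}
\newcommand\SL{\operatorname{SL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Coble's covariants via frames of roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Colombo, van Geemen and Looijenga showed that Coble's covariants of a Del Pezzo
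surface of degree 2, 3, 4 or 5 become a single Weyl group orbit of products of
roots when a cuspidal anticanonical curve is chosen. We give a short proof that
needs no Cremona computation and no list of covariants: the cusp trivializes the
determinant bundle without reference to a marking, and Coble's conditions amount
to one invariant identity between squares of roots. We also correct a
surjectivity assertion in degree 2.
\end{abstract}
\maketitle

\section*{Introduction}
Let $2\le d\le 5$ and blow up $9-d$ points in general position in the complex
projective plane. The result is a Del Pezzo surface $S$ with ample anticanonical
bundle, which we call, as in \cite{cgl}, a \emph{Fano surface of degree $d$}. The
ordered list of exceptional curves is a \emph{marking} of $S$, and the markings are
permuted by a Weyl group $W$, of type $E_7$, $E_6$, $D_5$, $A_4$ for $d=2,3,4,5$.
Coble \cite{coble} singled out certain products of the determinants which tell
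whether three of the points lie on a line or six on a conic. The definition of these
covariants displays only the symmetry of permuting the points, and yet all of $W$
acts on them.

The main theorem of Colombo, van Geemen and Looijenga \cite[Theorem 3.1]{cgl}
expresses the covariants in terms of the root system. The projectivized complement
$\PP(\hfrak)^\circ$ of the reflection hyperplanes of $W$ parameterizes marked Fano
surfaces with a cuspidal anticanonical curve. The theorem states that forgetting
the curve is a flat surjective morphism, that the line bundle with fibers
$\det H^0(\omega_S^{-1})^*$ pulls back naturally to $\Ocal(\frac12 d(9-d))$, and that
the covariants, which are sections of this bundle, then become one explicit $W$-orbit
of products of roots. For $d=3$ and $d=2$ the orbit consists of the discriminants of
the subsystems of type $3A_2$ and $7A_1$.

The proof in \cite{cgl} first works out how a quadratic Cremona transformation acts
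on the line bundle and on each kind of determinant. It then lists the covariants and
checks type by type that the list is preserved. Finally each type is evaluated on a
cuspidal cubic, and the number of covariants is compared with the number of root
subsystems. Our purpose is to replace these steps by two observations.

The first is that the orders of vanishing at the cusp define a complete flag in
$H^0(\omega_S^{-1})$, and with it a generator of the determinant line. No marking
enters, so $W$-equivariance needs no verification. The second is that a product of
roots $\prod_{\alpha\in\Phi}\alpha$ comes from a product of determinants satisfying
Coble's conditions if and only if
\[
\sum_{\alpha\in\Phi}\alpha^2=d\cdot q,
\]
where $q$ is the invariant quadratic form. This follows for all four degrees at once
from Lagrange's identity, and the equation is solved in a few lines. We also supply
proofs of flatness and surjectivity, which are stated in \cite{cgl} without argument.

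One assertion of the theorem has to be corrected: for $d=2$ the forgetful morphism is
not surjective, since it misses the double plane branched along the Fermat quartic.
We determine its image instead. Everything else is proved as stated, with the same
isomorphism of line bundles up to sign. In degree $4$ we make explicit a convention
that is tacit in \cite{cgl}, namely that a covariant has no repeated factor
(Remark \ref{rem:repeated}). The later results of that paper, on the dimension of the
Coble space and on the compactified moduli spaces, are not our subject.

We use no result of \cite{cgl}, but we owe it the setting and the idea of computing
with Vandermonde determinants on the cubic $y=x^3$. The vector fields that give us
flatness also appear there, for another purpose. The modular meaning of
$\PP(\hfrak)^\circ$ is older; see Looijenga \cite{looijenga} for $d=2$. The closest
precedent for our second observation is a theorem of Hacking, Keel and Tevelev
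\cite{hkt}, which identifies the units on the moduli space, modulo constants, with the
integral relations $\sum n_\alpha\alpha^2=0$. Our criterion is an inhomogeneous
counterpart of theirs and is proved directly. Among other accounts of the covariants
we mention Dolgachev--Ortland \cite{dolgort}, Kond\=o \cite{kondo} and
Ren--Sam--Schrader--Sturmfels \cite{rsss} for $d=2$, and Elsenhans--Jahnel \cite{ej},
who treat $d=3$ by explicit substitution and machine computation.

Section \ref{sect:cov} fixes notation and defines the covariants. Section
\ref{sect:cusp} contains the geometry: the generator defined by the cusp and the
properties of the forgetful morphism. Section \ref{sect:frames} deals with the
displayed equation and ends with the theorem (Theorem \ref{thm:main}).

\tableofcontents

\section{Marked Fano surfaces and their covariants}\label{sect:cov}
\emph{Throughout, $2\le d\le 5$ and $n:=9-d$.} We take for granted the classical
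facts recalled in this paragraph and the next \cite{demazure,dolgort,manin}. A marked
Fano surface of degree $d$ is the blowup $S$ of $\PP^2$ in points $p_1,\dots,p_n$ in
\emph{general position}: they are distinct, no three are on a line and no six are on
a conic. We have $\dim H^0(\omega_S^{-1})=d+1$. The anticanonical map presents $S$ as
a smooth cubic surface (with $27$ lines) if $d=3$, and as a double plane branched
along a smooth quartic if $d=2$. Let $U\subset(\PP^2)^n$ be the set of tuples in
general position. Normalizing the first four points gives
$U\cong\PGL(3)\times\Mcal$, where $\Mcal$ is open in $(\PP^2)^{n-4}$ and is the fine
moduli space of marked Fano surfaces (written $\Mcal^\circ_{m,d}$ in \cite{cgl}).

\subsection*{The root system}
The marking identifies $\pic(S)$ with the lattice having an orthogonal basis
$\ell,e_1,\dots,e_n$ with $\ell\cdot\ell=1$ and $e_i\cdot e_i=-1$. The canonical class
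is $k=-3\ell+\sum e_i$. On $Q:=k^\perp$ the form $(\alpha,\beta):=-\alpha\cdot\beta$
is positive definite. Its vectors of norm $2$ are, up to sign,
\[
e_i-e_j\quad(i<j)\qquad\text{and}\qquad
\sum_{i\in I}e_i-\tfrac13|I|\,\ell .
\]
Here and below, \emph{$I$ denotes a subset of $\{1,\dots,n\}$ with $3$ or $6$
elements}. These vectors form a root system of type $E_7,E_6,D_5,A_4$ for
$d=2,3,4,5$. Its Weyl group $W$ is simply transitive on the markings of $S$ and so
acts on $\Mcal$.

Put $\hfrak:=\Hom(Q,\CC)$. An element $\tau\in\hfrak$ has a unique extension to
$\pic(S)$ that kills $\ell$, and we use the values $t_i:=\tau(e_i)$ as coordinates.
As linear forms on $\hfrak$, the roots are then, up to sign,
\[
t_i-t_j\qquad\text{and}\qquad t_I:=\sum_{i\in I}t_i .
\]
Let $\hfrak^\circ$ be the set where no root vanishes and $\PP(\hfrak)^\circ$ its
projectivization. The form $(\ ,\ )$ identifies $\hfrak$ with $\CC\otimes Q$: if
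$\sigma:=\sum t_i$, then $\tau$ corresponds to $\sum t_ie_i+(\sigma/d)k$. So the
$W$-invariant quadratic form $q(\tau):=(\tau,\tau)$ is
\begin{equation}\label{eq:q}
q=\sum_i t_i^2+\sigma^2/d .
\end{equation}
A \emph{discriminant} of a root subsystem is a product of its roots, one taken from
each pair $\pm\alpha$. We allow both signs.

\subsection*{The covariants}
The \emph{determinant bundle} $\Det$ is the line bundle on $\Mcal$ with fiber
$\det H^0(\omega_S^{-1})^*$. As this line does not involve the marking, $W$ acts
on $\Det$.

Choose vectors $a_i\in\CC^3$ representing the $p_i$. For $r=1,2$ there are $3r$
monomials of degree $r$ on $\CC^3$. If $|I|=3r$, then the \emph{Coble factor} $[I]$
is the determinant of their values at the $a_i$, $i\in I$. It is $\SL(3)$-invariant
and has degree $r$ in each of these vectors. It vanishes exactly when the points
$p_i$, $i\in I$, lie on a curve of degree $r$.

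\begin{definition}\label{def:cov}
A \emph{Coble monomial} is a product $G=\pm\prod_I[I]^{m_I}$, with $m_I\ge0$, that
has degree $3$ in every $a_i$ and is such that every pair $\{i,j\}$ lies in some $I$
with $m_I>0$. It is a \emph{Coble covariant} if no factor is repeated.
\end{definition}

We shall find that the last condition is automatic unless $d=4$.

A Coble monomial is viewed as a section of $\Det$ in the following way, which is the
identification of \cite[\S2]{cgl} written in coordinates. Let $F$ be the space of
cubic forms in $u,v,w$ and let $\mu\in\det F$ be the exterior product of the ten
monomials, in a fixed order. Put $x=v/u$ and $y=w/u$. The rule
$f\mapsto f(1,x,y)\,\partial_x\wedge\partial_y$ is an $\SL(3)$-equivariant
isomorphism $F\cong H^0(\omega_{\PP^2}^{-1})$. It identifies $H^0(\omega_S^{-1})$ with
the kernel of $F\to\CC^n$, $f\mapsto(f(a_i))_i$, and this map is onto because
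$d+1=10-n$. So a generator $\delta_a$ of $\det H^0(\omega_S^{-1})^*$ is defined by
\begin{equation}\label{eq:delta}
\xi\wedge g_1\wedge\dots\wedge g_n=\delta_a(\xi)\,\det\big(g_j(a_i)\big)\,\mu
\qquad\big(\xi\in\det H^0(\omega_S^{-1}),\ g_j\in F\big).
\end{equation}
This construction commutes with $\SL(3)$, and multiplying one $a_i$ by $c$
multiplies $\delta_a$ by $c^{-3}$. Hence $G(a)\delta_a$ depends only on the marked
surface and defines a section of $\Det$. The \emph{Coble space} $\Ccal_d$ is the span
of the sections defined by the Coble covariants.

\section{Cuspidal anticanonical curves}\label{sect:cusp}
Call a rational $2$-form $\kappa$ on a Fano surface $S$ \emph{cuspidal} if its
divisor is $-K$, with $K$ isomorphic to a cuspidal plane cubic. The residue of
$\kappa$ generates the dualizing sheaf of $K$. It is therefore of the form $dt$,
where $t$ is an affine coordinate on the smooth part of $K$, unique up to
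translation. The rule $\sum n_j(z_j)\mapsto\sum n_jt(z_j)$ is the usual isomorphism
$\pic^0(K)\cong\CC$. If $S$ is marked, then the composite
$Q\to\pic^0(K)\cong\CC$ is an element of $\hfrak$, the \emph{period point}. It is
$W$-equivariant and homogeneous of degree one in $\kappa$.

\subsection*{The plane model}
Let $C$ be the cubic $u^2w=v^3$. Its cusp is $[0:0:1]$ and its smooth part is
parameterized by $(x,y)=(t,t^3)$. The form $\kappa_0:=dx\wedge dy/(y-x^3)$ has
divisor $-C$ and residue $dt$ (this fixes our sign convention for residues). Given
$\tau=(t_1,\dots,t_n)\in\hfrak$, \emph{we take from now on}
\[
a_i:=(1,t_i,t_i^3),\qquad p_i:=[a_i],\qquad \Delta:=\prod_{i<j}(t_i-t_j).
\]
If $m=|I|$, then the monomials defining $[I]$ restrict on $C$ to
$1,t,\dots,t^{m-2},t^m$. Modulo $\prod_{i\in I}(t-t_i)$, the last of these equals
$t_It^{m-1}$ plus lower terms. So Vandermonde's formula gives
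\begin{equation}\label{eq:factor}
[I]=\pm\, t_I\prod_{i<j\text{ in }I}(t_i-t_j).
\end{equation}
In particular, the $p_i$ are in general position if and only if
$\tau\in\hfrak^\circ$. In that case we denote their blowup by $S_\tau$. The form
$\kappa_0$ is cuspidal on it.

\begin{lemma}\label{lemma:model}
A marked Fano surface with a cuspidal form is isomorphic to $(S_\tau,\kappa_0)$ for
exactly one $\tau\in\hfrak^\circ$, namely its period point.
\end{lemma}
\begin{proof}
Since $K\cdot e_i=1$, the contraction $S\to\PP^2$ maps $K$ isomorphically onto a
cubic which has the blown up points in its smooth part. All cuspidal cubics are
projectively equivalent, so we may assume that this cubic is $C$. The substitution
$(x,y)\mapsto(cx,c^3y)$ preserves $C$ and multiplies $\kappa_0$ by $c$, so we may also
assume that $\kappa=\kappa_0$. Thus the pair is some $(S_\tau,\kappa_0)$. Its period
point is $\tau$, because $e_i$ restricts to the point $t=t_i$, while the line $w=0$
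meets $C$ only at $t=0$.
\end{proof}

As $K$ determines $\kappa$ up to a scalar, $\PP(\hfrak)^\circ$ parameterizes the
marked Fano surfaces with a cuspidal anticanonical curve. Forgetting the curve is the
$W$-equivariant morphism
\[
\phi:\PP(\hfrak)^\circ\to\Mcal,\qquad[\tau]\mapsto S_\tau .
\]

\subsection*{The generator defined by the cusp}
Let $\kappa$ be a cuspidal form on an \emph{unmarked} Fano surface $S$ and let $o$ be
the cusp of $K$. The holomorphic germs on $K$ at $o$ are the convergent power series
in $t^{-1}$ without linear term. So the cotangent space of $K$ at $o$ has the basis
$t^{-2},t^{-3}$, and being two-dimensional it is also the cotangent space of $S$.
Choose germs $X,Y$ on $S$ at $o$ whose restrictions to $K$ have leading terms
$t^{-3}$ and $t^{-2}$ respectively. At $o$, the differential $dX$ is unique and $dY$
is unique up to a multiple of $dX$. Hence $dX\wedge dY$ is a local generator of
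$\omega_S$ whose value at $o$ depends only on $\kappa$.

If $s\in H^0(\omega_S^{-1})$ is not identically zero on $K$, we define its
\emph{leading term} to be that of $\langle s,dX\wedge dY\rangle|_K$, as a power series
in $t^{-1}$. It is not affected by the choice of $X,Y$ or by a translation of $t$.

\begin{proposition}\label{prop:theta}
The space $H^0(\omega_S^{-1})$ has a basis $s_0,s_1,\dots,s_d$ such that
$s_0=\kappa^{-1}$ and $s_1,\dots,s_d$ have leading terms $1,t^{-2},\dots,t^{-d}$.
The element
\[
\theta(\kappa):=s_0\wedge s_1\wedge\dots\wedge s_d
\]
depends only on $(S,\kappa)$, and $\theta(c\kappa)=c^{d(9-d)/2}\theta(\kappa)$. On
$S_\tau$ we have
\begin{equation}\label{eq:theta}
\delta_a(\theta(\kappa_0))=\pm1/\Delta,
\end{equation}
with a sign that does not depend on $\tau$.
\end{proposition}
\begin{proof}
To construct a basis we may assume that $(S,\kappa)=(S_\tau,\kappa_0)$. Take $X=u/w$
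and $Y=v/w$. Then $dX\wedge dY=y^{-3}dx\wedge dy$, so the leading term of the section
given by a cubic $f$ is that of $t^{-9}f(1,t,t^3)$. The section $s_0$ is
$u^2w-v^3$. The nine cubic monomials other than $u^2w$ restrict on $C$ to the powers
$t^j$ with $j\in\{0,1,\dots,7,9\}$; name them $g_j$ accordingly. For each such
$j\ge n$, subtract from $g_j$ the linear combination of $g_0,\dots,g_{n-1}$ that has
the same values at $a_1,\dots,a_n$. This gives an element of $H^0(\omega_S^{-1})$
with leading term $t^{j-9}$, and letting $j$ run through $9,7,\dots,n$ we obtain
$s_1,\dots,s_d$. For this basis
\[
s_0\wedge\dots\wedge s_d\wedge g_0\wedge\dots\wedge g_{n-1}=\pm\mu
\qquad\text{and}\qquad \det\big(g_{j-1}(a_i)\big)_{i,j=1}^n=\pm\Delta,
\]
so that \eqref{eq:theta} follows from \eqref{eq:delta}.

Any other basis as in the statement is obtained by adding to each $s_j$, $j\ge1$, a
combination of $s_0$ and the $s_i$ with $i>j$. This leaves the exterior product
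unchanged. Finally, replacing $\kappa$ by $c\kappa$ multiplies $s_0$ by $c^{-1}$,
$t$ by $c$, and $dX\wedge dY$ by $c^{-5}$. So the basis element with leading term
$t^{-j}$ is to be multiplied by $c^{5-j}$, and the total exponent is
$-1+5+\sum_{j=2}^d(5-j)=\frac12d(9-d)$.
\end{proof}

\subsection*{The forgetful morphism}
The next two propositions are independent of the covariants.

\begin{proposition}\label{prop:smooth}
The morphism $\phi$ is smooth of relative dimension $d-2$.
\end{proposition}
\begin{proof}
Source and target are smooth, of dimension $n-1$ and $2n-8$. It thus suffices to show
that $\hfrak^\circ\to U\to\Mcal$ is a submersion. This means that the global vector
fields on $\PP^2$ map onto $\bigoplus_iT_{p_i}\PP^2/T_{p_i}C$. With
$D=x\partial_x+y\partial_y$, apply the global vector fields
\[
\partial_y,\quad x\partial_y,\quad\partial_x,\quad y\partial_y,\quad xD,\quad
y\partial_x,\quad yD
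\]
to $y-x^3$ and restrict to $C$. The results are $1,\ t,\ -3t^2,\ t^3,\ -2t^4,\
-3t^5,\ -2t^6$. Their linear combinations take arbitrary values at $n\le7$ distinct
points.
\end{proof}

\begin{proposition}\label{prop:image}
For $d\ge3$ the morphism $\phi$ is surjective. For $d=2$ its image consists of the
surfaces whose branch quartic has an ordinary flex.
\end{proposition}
\begin{proof}
For $d=2$, an anticanonical curve is the double cover of a line, branched along the
intersection of that line with the quartic. It is cuspidal precisely when this
intersection consists of a triple and a simple point.

For $d=3$ we use the classical parabolic curve. Let $S$ be given by a cubic form
$f(z_0,\dots,z_3)$ with Hessian determinant $H$. We claim that $H$ does not vanish
identically on any line of $S$. Let the line be $z_2=z_3=0$ and write $f=z_2A+z_3B$.
On the line, $H$ is the square of the Jacobian $\partial(A,B)/\partial(z_0,z_1)$. As
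$S$ is smooth, $A$ and $B$ have no common zero there. So they are not proportional,
and the Jacobian is nonzero as claimed.

Since $H$ has infinitely many zeros on $S$, it has a zero $p$ on none of the $27$
lines. Choose coordinates with $p=[1:0:0:0]$ and tangent plane $z_3=0$. The tangent
section has an equation $z_0f_2(z_1,z_2)+f_3(z_1,z_2)=0$. The forms $f_2,f_3$ have no
common zero, for that would give a line through $p$. Hence the section is irreducible
and $f_2\ne0$. Now $H(p)$ is a nonzero multiple of the discriminant of $f_2$, so
$f_2$ is a square and the section is a cuspidal cubic.

For $d=4,5$, extend the $n$ points to six points in general position. By the case
$d=3$ and Lemma \ref{lemma:model}, a projective transformation moves all six into the
smooth part of $C$.
\end{proof}

\begin{remark}\label{rem:fermat}
The flexes of the Fermat quartic $z_0^4+z_1^4+z_2^4=0$ lie on its Hessian
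$(z_0z_1z_2)^2=0$. The tangent at a flex $[0:1:\zeta]$ is $z_2=\zeta z_1$, on which the
quartic restricts to $z_0^4$. By symmetry there is no ordinary flex, so $\phi$ is not
surjective for $d=2$. We shall not need the known fact that, up to isomorphism, the
only other smooth quartic without an ordinary flex is
$\sum z_i^4+3\sum_{i<j}z_i^2z_j^2=0$ \cite{kk}. The two surfaces in question are also
singled out by Cheltsov, Park and Won \cite{cpw}. Thus $\phi$ misses only finitely
many points.
\end{remark}

\section{Frames of roots}\label{sect:frames}
By \eqref{eq:theta}, the section of $\Det$ defined by a Coble monomial $G$ takes on
$\theta(\kappa_0)$ the value $\pm G/\Delta$, where $G$ is evaluated at
$a_i=(1,t_i,t_i^3)$. It remains to identify these functions on $\hfrak$.

\begin{definition}
A \emph{frame} is a finite family $\Phi$ of roots, each given up to sign and with
repetitions allowed, such that $\sum_{\alpha\in\Phi}\alpha^2=d\cdot q$.
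\end{definition}

This is an instance of what is called a tight frame or a eutactic star. The notion is
clearly $W$-invariant.

\begin{proposition}\label{prop:frames}
The map $G\mapsto G/\Delta$ is a bijection from the Coble monomials onto the products
$\pm\prod_{\alpha\in\Phi}\alpha$ with $\Phi$ a frame. The exponent of $[I]$ in $G$ is
the multiplicity of $t_I$ in $\Phi$.
\end{proposition}
\begin{proof}
Given any integers $m_I\ge0$, put $G=\prod[I]^{m_I}$ and
\[
w_i:=\sum_{I\ni i}m_I|I|,\qquad c_{ij}:=\sum_{I\ni i,j}m_I .
\]
Then $G$ is a Coble monomial if and only if all $w_i=9$ and all $c_{ij}\ge1$.
By \eqref{eq:factor},
\[
G/\Delta=\pm\prod_It_I^{m_I}\prod_{i<j}(t_i-t_j)^{c_{ij}-1}.
\]
Lagrange's identity, applied to $t_I^2$ and to the term $\sigma^2$ in \eqref{eq:q},
gives
\[
t_I^2=|I|\sum_{i\in I}t_i^2-\sum_{i<j\text{ in }I}(t_i-t_j)^2,\qquad
d\cdot q=9\sum_it_i^2-\sum_{i<j}(t_i-t_j)^2 .
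\]
So if $\Phi$ contains $t_I$ with multiplicity $m_I$ and $t_i-t_j$ with multiplicity
$m_{ij}\ge0$, then
\[
\sum_{\alpha\in\Phi}\alpha^2-d\cdot q
=\sum_i(w_i-9)\,t_i^2+\sum_{i<j}(m_{ij}-c_{ij}+1)(t_i-t_j)^2 .
\]
The forms $t_i^2$ and $(t_i-t_j)^2$ are linearly independent. Hence $\Phi$ is a frame
if and only if all $w_i=9$ and all $m_{ij}=c_{ij}-1$, which is the assertion.
\end{proof}

\begin{proposition}\label{prop:classify}
As $G$ runs over the Coble covariants, $G/\Delta$ runs over the discriminants of the
subsystems of type $7A_1$, $3A_2$, $A_4$ for $d=2,3,5$ respectively. For $d=4$ it
runs over the $W$-orbit of $\prod_{i\in\ZZ/5}(\eps_i^2-\eps_{i+1}^2)$, where the roots
of $D_5$ are written $\pm\eps_i\pm\eps_j$.
\end{proposition}
\begin{proof}
Let $\Phi$ be a frame. Polarizing its defining identity gives
$\sum_{\alpha\in\Phi}(\alpha,\beta)\alpha=d\cdot\beta$ for all $\beta\in Q$. In
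particular $\Phi$ has rank $n$. If $\beta$ is a member of $\Phi$ and $\Phi'$ is the
family of the remaining members, we get
\[
\sum_{\alpha\in\Phi'}(\alpha,\beta)\alpha=(d-2)\beta,\qquad
\sum_{\alpha\in\Phi'}(\alpha,\beta)^2=2d-4 .
\]
For $d=2$, the members of $\Phi$ are therefore mutually perpendicular, and they define
a subsystem of type $7A_1$. For $d=3$, exactly two members $\alpha',\alpha''$ of
$\Phi'$ are not perpendicular to $\beta$, and with suitable signs
$\alpha'+\alpha''=\beta$. These three roots are the positive roots of an $A_2$. The
same count applies to $\alpha'$ and $\alpha''$, so all three are perpendicular to the
other members of $\Phi$. Thus $\Phi$ splits into mutually perpendicular triples of
this kind, and there are three of them because $n=6$.

Conversely, the squares of the positive roots of a system of type $A_1$ or $A_2$ add
up to $2$ or $3$ times the quadratic form on its span. So for $d=2,3$ every subsystem
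of the stated type gives a frame. These frames have no repeated member, and hence come
from Coble covariants.

For $d=4$ put $\eps_i:=t_i-\sigma/2$. Then $q=\sum\eps_i^2$,
$t_i-t_j=\eps_i-\eps_j$, and $t_I=-\eps_i-\eps_j$ if $I$ is the complement of
$\{i,j\}$. Comparing coefficients, we see that $\Phi$ is a frame if and only if
$\eps_i-\eps_j$ and $\eps_i+\eps_j$ always have the same multiplicity $b_{ij}$, and
$\sum_{j\ne i}b_{ij}=2$ for every $i$. The graph on five vertices with edge
multiplicities $b_{ij}$ is then either a pentagon or the disjoint union of a triangle
and a double edge. Only the latter gives a repeated Coble factor. The pentagons give,
up to sign, the product in the statement and its images under permutation of the
$\eps_i$. These make up its $W$-orbit, since sign changes fix the product and
$i\mapsto-i$ reverses its sign.

For $d=5$, a Coble monomial has four factors and each of the four indices is missing
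from exactly one of them. So it is $\pm[123][124][134][234]$, and by \eqref{eq:factor}
its frame contains each of the ten pairs of roots once.
\end{proof}

The following lemma is standard. We recall the proof (compare \cite{gx} for $E_7$),
which uses that $W$ is transitive on the roots and that in $E_7$ the roots
perpendicular to a given one form a $D_6$ \cite{bourbaki}.

\begin{lemma}\label{lemma:orbit}
The discriminants of the subsystems of type $3A_2$ in $E_6$ form one $W$-orbit. The
same holds for $7A_1$ in $E_7$ and for $A_4$ in itself.
\end{lemma}
\begin{proof}
Reflection in a root of a subsystem changes the sign of its discriminant, so it is
enough to show that the subsystems are conjugate.

In $E_6$ we may assume that one summand contains the root $\sigma$. The roots having
inner product $1$ with $\sigma$ are the $t_I$ with $|I|=3$, so after permuting the
indices this summand is spanned by $t_{123}$ and $t_{456}$. The roots perpendicular to
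it are the $t_i-t_j$ with $i,j$ in the same triple. They form a $2A_2$, which must be
the rest of the subsystem.

In $E_7$ we may fix one summand, and the other six then lie in a $D_6$. Two
perpendicular roots of the form $\pm\eps_i\pm\eps_j$ have equal or disjoint index
pairs. So the six summands are given by the roots $\eps_i\pm\eps_j$, with $\{i,j\}$
running over a partition of the six indices into pairs. The symmetric group is
transitive on such partitions.
\end{proof}

We can now prove \cite[Theorem 3.1]{cgl}, with the correction required by
Remark \ref{rem:fermat}.

\begin{theorem}\label{thm:main}
Let $d\in\{2,3,4,5\}$ and $N:=\frac12d(9-d)$.
\begin{enumerate}
\item[(i)] The forgetful morphism $\phi:\PP(\hfrak)^\circ\to\Mcal$ is smooth, and in
particular flat. It is surjective for $d\ge3$. For $d=2$ its image is the dense open
set of surfaces whose branch quartic has an ordinary flex.
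\item[(ii)] Evaluation on $\theta$ is a natural, $W$-equivariant isomorphism
$\phi^*\Det\cong\Ocal_{\PP(\hfrak)^\circ}(N)$.
\item[(iii)] This isomorphism takes the set of Coble covariants onto a single
$W$-orbit of polynomials of degree $N$, namely
\begin{itemize}
\item for $d=5$, the two discriminants of the $A_4$-system $(N=10)$;
\item for $d=4$, the orbit of $\prod_{i\in\ZZ/5}(\eps_i^2-\eps_{i+1}^2)$ $(N=10)$;
\item for $d=3$, the discriminants of the $3A_2$-subsystems of $E_6$ $(N=9)$;
\item for $d=2$, the discriminants of the $7A_1$-subsystems of $E_7$ $(N=7)$.
\end{itemize}
\end{enumerate}
Consequently the Coble covariants form a single $W$-orbit of sections of $\Det$, and
$\Ccal_d$ is $W$-equivariantly isomorphic to the span of these polynomials.
\end{theorem}
\begin{proof}
Part (i) is Propositions \ref{prop:smooth} and \ref{prop:image}; the image is open
because $\phi$ is smooth, and dense because $\Mcal$ is irreducible.

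By Lemma \ref{lemma:model} and Proposition \ref{prop:theta}, $\theta$ is a nowhere
zero section of the pull-back of $\Det^*$ to $\hfrak^\circ$. It is regular by
\eqref{eq:theta} and homogeneous of degree $N$. So evaluation on $\theta$ identifies
the local sections of $\phi^*\Det$ with the regular functions that are homogeneous of
degree $N$ on the corresponding cones in $\hfrak^\circ$. The group $W$ changes the
marking and leaves $(S,\kappa)$ alone, so it preserves $\theta$. This proves (ii).

By \eqref{eq:theta}, a covariant $G$ is sent to $\pm G/\Delta$. So (iii) follows from
Proposition \ref{prop:classify} and Lemma \ref{lemma:orbit}. The last assertion holds
because $\phi$ has dense image, so that pulling back sections is injective.
\end{proof}

The isomorphism of \cite[\S3]{cgl} is defined by the generator $\Delta\cdot\delta_a$
of the determinant line. By \eqref{eq:theta} this generator is dual to $\pm\theta$,
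so the two isomorphisms agree up to a constant sign.

\begin{remark}\label{rem:repeated}
Definition 2.3 of \cite{cgl} does not mention repeated factors, but the list that
follows it contains none. The proof of Proposition \ref{prop:classify} shows that they
occur only for $d=4$, in the monomials of the type $[345]^2[123][124][125]$. Admitting
these would add a second orbit but would not change $\Ccal_4$. Indeed, with
$x_{ij}:=\eps_i^2-\eps_j^2$, this monomial is sent to
$\pm x_{12}^2x_{34}x_{45}x_{53}$, and the identity
$x_{12}x_{34}=x_{13}x_{24}-x_{14}x_{23}$ writes that as a difference of two pentagon
products.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bourbaki}
N.~Bourbaki:
\textit{Groupes et alg\`ebres de Lie}, Ch.\ 4--6, Masson, Paris (1981).

\bibitem{cpw}
I.~Cheltsov, J.~Park, J.~Won:
\textit{Cylinders in del Pezzo surfaces},
available at \texttt{arXiv:1508.06375}.

\bibitem{coble}
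A.B.~Coble:
\textit{Algebraic Geometry and Theta Functions},
Amer.\ Math.\ Soc., New York (1929).

\bibitem{cgl}
E.~Colombo, B.~van Geemen, E.~Looijenga:
\textit{Del Pezzo moduli via root systems}, in
Algebra, Arithmetic, and Geometry, Vol.\ I, Progr.\ Math.\ 269, Birkh\"auser (2009).
Our references are to the version \texttt{arXiv:math/0702442}.

\bibitem{demazure}
M.~Demazure:
\textit{Surfaces de Del Pezzo}, in
S\'eminaire sur les Singularit\'es des Surfaces,
Lecture Notes in Math.\ 777, Springer (1980).

\bibitem{dolgort}
I.~Dolgachev, D.~Ortland:
\textit{Point sets in projective spaces and theta functions},
Ast\'erisque 165 (1988).

\bibitem{ej}
A.-S.~Elsenhans, J.~Jahnel:
\textit{Moduli spaces and the inverse Galois problem for cubic surfaces},
Trans.\ Amer.\ Math.\ Soc.\ 367 (2015), 7837--7861.

\bibitem{gx}
R.M.~Green, T.~Xu:
\textit{Orthogonal roots, Macdonald representations, and quasiparabolic sets},
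available at \texttt{arXiv:2409.01948}.

\bibitem{hkt}
P.~Hacking, S.~Keel, J.~Tevelev:
\textit{Stable pair, tropical, and log canonical compactifications of moduli spaces
of del Pezzo surfaces},
Invent.\ Math.\ 178 (2009), 173--227.

\bibitem{kondo}
S.~Kond\=o:
\textit{Moduli of plane quartics, G\"opel invariants and Borcherds products},
available at \texttt{arXiv:0906.2598}.

\bibitem{kk}
A.~Kuribayashi, K.~Komiya:
\textit{On Weierstrass points of non-hyperelliptic compact Riemann surfaces of
genus three},
Hiroshima Math.\ J.\ 7 (1977), 743--768.

\bibitem{looijenga}
E.~Looijenga:
\textit{Cohomology of $\Mcal_3$ and $\Mcal_3^1$},
Contemp.\ Math.\ 150 (1993), 205--228.

\bibitem{manin}
Y.~Manin:
\textit{Cubic Forms}, second edition, North-Holland (1986).

\bibitem{rsss}
Q.~Ren, S.V.~Sam, G.~Schrader, B.~Sturmfels:
\textit{The universal Kummer threefold},
available at \texttt{arXiv:1208.1229}.

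\end{thebibliography}
\end{document}
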